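\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arf}{\operatorname{arf}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\eps}{\varepsilon}

\title{Perfectly balanced edge partitioning\\ for every number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider splitting the edges of an $n$-vertex graph into $k$ parts of equal size so that the average vertex meets few parts. Yakunin, Kupavskii, Sushin and Moiseev showed that the worst-case value of this average is $\sqrt k(1+o(1))$ when $k$ grows, $k^4\log k=o(n)$, and a small imbalance is allowed. We prove the same formula for all growing $k=o(n^2)$, with part sizes that differ by at most one. This range cannot be extended.

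We also sharpen both bounds on the rank of balanced intersecting systems, which governs the problem for fixed $k$. We construct systems of rank $\sqrt k+(1+o(1))k^{1/4}$ for all $k$, below what the known estimates for prime gaps give even under the Riemann hypothesis. In the other direction, the average rank $r$ satisfies $r^2-r+1\ge k$ for $k\ge100$, with equality only for projective planes. This answers a question of the same authors for all but finitely many $k$, and gives the exact optimum for infinitely many $k$.
\end{abstract}

\section{Introduction}

An \emph{edge partition} of a graph $G=(V,E)$ into $k$ parts is a map $f:E\to\{1,\dots,k\}$. In distributed graph processing~\cite{PowerGraph}, each part is stored on one machine, and a vertex is copied to every machine that holds one of its edges. One wants equal loads and few copies.

\begin{definition}
Let $G$ have $n$ vertices and $m$ edges. The \emph{replication factor} of a vertex is the number of parts that contain an edge incident to it, and $\arf(f)$ is its average over all vertices. A partition is \emph{equitable} if every part has $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$ edges. We put
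\[
R(n,k)=\max_G\ \min_f\ \arf(f),
\]
where $G$ ranges over simple graphs on $n$ vertices and $f$ over equitable partitions into $k$ parts.
\end{definition}

Yakunin, Kupavskii, Sushin and Moiseev~\cite{YKSM} related this problem to \emph{balanced intersecting systems} (BISs). We write $\ar(k)$ and $\mr(k)$ for the least average rank and the least maximum rank of a BIS on $k$ elements; see Subsection~\ref{ss-bis}. They proved that both are $\sqrt k(1+o(1))$. They also showed that the worst-case replication factor of an almost balanced partition tends to $\ar(k)$ for fixed $k$. For growing $k$ they obtained $\arf(f)\le\ar(k)+o(1)$, with parts of size at most $(1+o(1/k))m/k$, under the assumptions
\[
k^4\log k=o(n),\qquad k^2=o(m).
\]
Among other things, they asked what happens for larger $k$, what happens under weaker balance, whether $\ar(k)^2-\ar(k)+1\ge k$, and whether $\mr(k)\le\sqrt k+O(1)$. We answer the first two questions asymptotically, answer the third for $k\ge100$, and make progress on the fourth.

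\subsection{Main results}

Our first theorem determines exactly when the answer is asymptotic to $\sqrt k$. It needs no assumption on the number of edges.

\begin{theorem}\label{t-main}
Let $n\to\infty$ and $2\le k=k(n)\le\binom n2$. Then
\[
R(n,k)=\sqrt k\,(1+o(1))\quad\text{if and only if}\quad k\to\infty\ \text{ and }\ k=o(n^2).
\]
More precisely, for every $0<\eta<1/4$ and all $64\le k\le\binom n2$,
\[
\sqrt k+\frac{k}{3n}\ \le\ R(n,k)\ \le\ \sqrt k+O_\eta\Bigl(k^{1/4}+\sqrt k\,(k/n^2)^{1/4-\eta}\Bigr).
\]
\end{theorem}

In particular, $R(n,k)\le\sqrt k+O_c(k^{1/4})$ for $k\le n^{1-c}$. For small $k$ the comparison with $\ar(k)$ is more accurate.

\begin{theorem}\label{t-main-ar}
For all $1\le k\le\binom n2$ we have $R(n,k)=\ar(k)+O(k^{3/5}n^{-1/5})$. Thus $R(n,k)=\ar(k)+o(1)$ whenever $k^3=o(n)$.
\end{theorem}

Next, we bound the second-order term of the rank.

\begin{theorem}\label{t-main-rank}
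We have
\[
\sqrt k+\frac12-\frac1{2\sqrt k}\ \le\ \ar(k)\ \le\ \mr(k)\ \le\ \sqrt k+(1+o(1))k^{1/4}.
\]
Moreover, $\ar(k)^2-\ar(k)+1\ge k$ for all $k\ge100$. For an integer $q\ge2$ we have $\ar(q^2+q+1)\ge q+1$, with equality if and only if a projective plane of order $q$ exists.
\end{theorem}

So for a prime power $q$ and $k=q^2+q+1$, the limit of $R(n,k)$ as $n\to\infty$ is exactly $q+1$. Finally, Theorem~\ref{t-main} gives the trade-off between balance and replication.

\begin{corollary}\label{c-tradeoff}
Suppose that parts may have up to $\lceil\lambda m/k\rceil$ edges, where $\lambda=\lambda(n)\ge1$, $k/\lambda\to\infty$ and $k/\lambda=o(n^2)$. Then the worst-case optimal value of $\arf$ on $n$-vertex graphs is $\sqrt{k/\lambda}\,(1+o(1))$.
\end{corollary}

\subsection{Notation}

Graphs have no loops. The upper bounds also hold for directed graphs, so in Section~\ref{s-algo} a pair of vertices may be joined by two edges. A set of edges \emph{spans} its endpoints. The \emph{total replication} $n\cdot\arf(f)$ is the sum, over all parts, of the number of vertices spanned by the part. We write $[k]=\{1,\dots,k\}$, $\I[\cdot]$ for an indicator, and $\|Z\|_j=(\E|Z|^j)^{1/j}$. Sums over $x\ne y$ run over ordered pairs.

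\subsection{Balanced intersecting systems}\label{ss-bis}

\begin{definition}[\cite{YKSM}]
An \emph{intersecting system} $S$ on $k$ elements consists of sets $F_1,\dots,F_l\subset[k]$, a probability vector $(w_1,\dots,w_l)$, and, for every pair $(i,j)$, a probability distribution $(s_{ijx})_x$ supported on $F_i\cap F_j$. Put
\[
A_x=\sum_{i,j}w_iw_js_{ijx},\qquad \ar(S)=\sum_iw_i|F_i|,\qquad \mr(S)=\max_i|F_i|.
\]
The system is a BIS if $A_x=1/k$ for all $x$. The minima of $\ar(S)$ and $\mr(S)$ over all BISs on $k$ elements are $\ar(k)$ and $\mr(k)$.
\end{definition}

We may assume that all $w_i$ are positive and, after averaging, that $s_{ijx}=s_{jix}$. Let $F,F'$ be independent sets drawn according to $w$, and let $\zeta\in F\cap F'$ be drawn according to $s$. Define
\[
p_x=\bP[x\in F],\qquad p(X)=\sum_{x\in X}p_x .
\]
Then $\ar(S)=p([k])$. In a BIS, $p_x^2\ge\bP[\zeta=x]=1/k$, so
\begin{equation}\label{e-basic}
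p_x\ge1/\sqrt k\quad\text{for all }x.
\end{equation}

\subsection{Structure of the paper}

Section~\ref{s-results} states the individual upper and lower bounds, and Section~\ref{s-related} discusses earlier work. Sections~\ref{s-algo} and~\ref{s-lower} prove the bounds on partitions. Section~\ref{s-rank}, which does not depend on them, proves the bounds on the rank. Section~\ref{s-main} deduces the main theorems, and Section~\ref{s-final} lists what remains open.

\section{Our results}\label{s-results}

\subsection{Upper bounds on partitioning}

We give two algorithms. The first works with any good BIS on $k$ elements.

\begin{theorem}\label{t-packets}
Let $S$ be a BIS on $k$ elements with $\ar(S)\le\sqrt k+Ck^{1/4}$. Every graph on $n$ vertices has an equitable partition $f$ into $k$ parts with
\[
\arf(f)\le\ar(S)+O_C(k^{3/5}n^{-1/5}).
\]
\end{theorem}

The second uses a BIS on slightly fewer elements and is more accurate for large $k$.

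\begin{theorem}\label{t-hubs}
Let $0<\eta<1/4$. For all $n$ and $k$, every graph on $n$ vertices has an equitable partition $f$ into $k$ parts with
\[
\arf(f)\le\sqrt k+O_\eta\Bigl(k^{1/4}+\sqrt k\,(k/n^2)^{1/4-\eta}\Bigr).
\]
\end{theorem}

\textbf{Proof idea.} The random labelling of~\cite{YKSM} cannot by itself make all parts nearly equal when $k$ is large. We let the sizes fluctuate and then move the surplus edges. The moved edges are chosen to span few vertices in the first algorithm, and to have a small vertex cover in the second.

\subsection{Lower bounds}

\begin{theorem}\label{t-complete}
Let $1\le k\le\binom n2$. Every equitable partition $f$ of $K_n$ into $k$ parts satisfies
\[
\arf(f)\ge\sqrt k+\frac{0.46k-\sqrt k}{n}\qquad\text{and}\qquad\arf(f)\ge\ar(k)-\frac{2k^{3/2}}n .
\]
\end{theorem}

\subsection{Rank of BIS}

\begin{theorem}\label{t-rank-lower}
Let $S$ be a BIS on $k\ge2$ elements, and let $r=\ar(S)$.
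\begin{enumerate}
\item We have $r\ge\sqrt k+\frac12-\frac1{2\sqrt k}$. In particular, $r^2-r+1>k-\frac14$.
\item If $k\ge100$, or $k=q^2+q+1$ for an integer $q\ge2$, then $r^2-r+1\ge k$. Equality forces the sets of $S$ to be the lines of a projective plane.
\end{enumerate}
\end{theorem}

By integrality, the first part gives $\mr(k)^2-\mr(k)+1\ge k$ for every $k\ge2$.

\begin{theorem}\label{t-rank-upper}
For every large $k$ there is a BIS $S$ on $k_0$ elements, where $0\le k-k_0=O(k^{1/3})$, such that
\[
\mr(S)\le\sqrt k+(1+o(1))k^{1/4}\qquad\text{and}\qquad\max_xp_x=O(k^{-1/2}).
\]
\end{theorem}

\textbf{Proof idea.} We take a projective plane of order about $k^{1/4}$ and replace each of its points by a plane of order $a$ or $a'$, where $a$ and $a'$ are consecutive primes. Varying the proportion of the two orders tunes the number of elements, and reweighting the outer lines restores the balance. Since the outer order is free, it is enough that \emph{most} short intervals contain a prime.

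\section{Related work}\label{s-related}

\subsection{Edge partitioning}

The closest work is~\cite{YKSM}. From it we take the notion of a BIS, the random labelling, and Lemma~\ref{l-extension}. Earlier constructions include grids~\cite{CAU}, with replication about $2\sqrt k$, and projective and dual affine planes for special values of $k$~\cite{Qu,Zhang}. The last two papers also give the lower bound $\sqrt k$ for complete graphs. Approximation algorithms are studied in~\cite{BLV} and, for the variant with a prescribed number of edges per part, in~\cite{SONET}.

\subsection{Intersecting families}

F\"uredi~\cite{Furedi} proved that an $r$-uniform intersecting family has an element in at least a fraction $1/(r-1+1/r)$ of its sets. Hence a regular such family has at most $r^2-r+1$ elements. F\"uredi, Kahn and Seymour~\cite{FKS} gave a non-uniform version. Hall, Horsley and Stinson~\cite{HHS} used F\"uredi's theorem to study the minimum of $\max_xp_x$ over weighted pair coverings. These results concern the largest $p_x$, whereas $\ar(S)$ is the sum of the $p_x$. Our Lemma~\ref{l-fisher} is in the spirit of Horsley's extension of Fisher's inequality to coverings~\cite{Horsley}, which also works with the multiply covered pairs.

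In the upper bound on $\mr(k)$ from~\cite{YKSM}, the error is of the order of the distance from $\sqrt k$ to the preceding prime power. This is $O(k^{0.2625})$ by~\cite{BHP}, and the Riemann hypothesis is known to give only $O(k^{1/4}\log k)$. Substituting small designs into a larger one is a classical device~\cite{Wilson}. What we add is the reweighting that keeps the result balanced when the small designs have different orders.

\section{The algorithms}\label{s-algo}

Throughout this section,
\[
t=m/k,\qquad b=n/\sqrt k,
\]
and $t_1,\dots,t_k\in\{\lfloor t\rfloor,\lceil t\rceil\}$ are fixed target sizes with sum $m$.

Every partition has $\arf(f)\le\min(k,2m/n)$, and $2m/n\le2b\sqrt k$. So both theorems are trivial if $2m/n\le\sqrt k$ or if $b$ is bounded, and Theorem~\ref{t-hubs} is also trivial if $k$ is bounded. We therefore assume that $b$ is large and that
\begin{equation}\label{e-dense}
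2m/n>\sqrt k,\qquad\text{equivalently}\qquad t>b/2 .
\end{equation}

The \emph{random labelling} by a system $S$ is the BISP algorithm of~\cite{YKSM}. Every vertex independently draws a label $i$ according to $w$. Every edge whose endpoints have labels $i,j$ is then independently sent to $x$ with probability $s_{ijx}$. The edges sent to $x$ form \emph{block} $x$, and $\xi_x$ is their number. They span a subset of $V_x$, the set of vertices whose label $i$ satisfies $x\in F_i$. The size $|V_x|$ is binomial with success probability $p_x$.

\subsection{Moving dense packets}

\begin{lemma}\label{l-repair}
Let $1\le\tau\le t/2-1$ be an integer. Suppose that $E$ is split into $k$ blocks, where block $x$ has $\xi_x$ edges and spans a subset of $V_x$. Then there is an equitable partition with total replication at most
\[
\sum_x|V_x|+2\sum_x\Bigl(\frac{|\xi_x-t|}{\tau}+3\Bigr)\Bigl(|V_x|\sqrt{2\tau/t}+2\Bigr).
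\]
\end{lemma}

\begin{proof}
In a graph with $N$ vertices and $\xi\ge\tau$ edges, some $\tau$ edges span at most $N\sqrt{\tau/\xi}+2$ vertices. Indeed, let $j=\lceil N\sqrt{\tau/\xi}\rceil+1$. If $j<N$, repeatedly delete a vertex of minimum degree until $j$ vertices remain. At least $\xi\frac{j(j-1)}{N(N-1)}\ge\tau$ edges survive.

While block $x$ has more than $t_x-\tau$ edges, remove from it a \emph{packet} of $\tau$ edges chosen in this way. Since $t_x-\tau\ge t/2\ge\tau$, the packet exists and spans at most $|V_x|\sqrt{2\tau/t}+2$ vertices. Block $x$ loses at most $|\xi_x-t|/\tau+3$ packets.

Now every block is at least $\tau$ edges short of its target. List the removed edges packet by packet, cut the list into intervals whose lengths are these deficits, and give each block its interval. Every packet meets at most two intervals, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-packets}]
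Let $\Delta=\lceil2b^{1/5}m/n\rceil$. By~\eqref{e-dense}, $\Delta\le4t\sqrt k\,b^{-4/5}$. Split each vertex of degree $d>\Delta$ into $\lceil d/\Delta\rceil$ vertices of degree at most $\Delta$. The new graph has between $n$ and $n(1+b^{-1/5})$ vertices. Merging the copies back cannot increase the total replication, so it suffices to partition the new graph.

Apply the random labelling, and put $\pi_x=p_x\sqrt k\ge1$. We have $\E\xi_x=t$. The function $g(i)=\sum_jw_js_{ijx}$ is at most $p_x$ and has mean $1/k$. Hence two edges with exactly one common endpoint both go to $x$ with probability $\sum_i w_ig(i)^2\le p_x/k$. There are at most $2m\Delta$ such ordered pairs, and at most $2m$ ordered pairs of edges with the same endpoints. Disjoint edges are independent. As $\Delta p_x\ge1$,
\[
\Var\xi_x\le2t+2t\Delta p_x\le16t^2b^{-4/5}\pi_x .
\]
Use Lemma~\ref{l-repair} with $\tau=\lceil tb^{-2/5}\rceil\le2tb^{-2/5}$. The mean of $|V_x|$ lies between $b\pi_x$ and $2b\pi_x$, so
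\[
\Bigl\|\frac{|\xi_x-t|}\tau+3\Bigr\|_2\le7\sqrt{\pi_x},\qquad\Bigl\||V_x|\sqrt{2\tau/t}+2\Bigr\|_2=O(b^{4/5}\pi_x).
\]
By the Cauchy--Schwarz inequality, the expected total replication is at most
\[
n(1+b^{-1/5})\ar(S)+O\Bigl(b^{4/5}\sum_x\pi_x^{3/2}\Bigr).
\]
Since $1\le\pi_x\le\sqrt k$, we have $\pi_x^{3/2}\le\pi_x+k^{1/4}(\pi_x-1)$. Therefore
\[
\sum_x\pi_x^{3/2}\le\sqrt k\,\ar(S)+k^{3/4}\bigl(\ar(S)-\sqrt k\bigr)=O_C(k).
\]
Dividing by $n=b\sqrt k$ gives $\E\arf(f)\le\ar(S)+O_C(\sqrt k\,b^{-1/5})$, as required.
\end{proof}

\subsection{Moving edges at hubs}

A \emph{list} is a sequence of distinct edges. Cut it into consecutive intervals, each of which, except possibly the first and the last, has at least $t-1$ edges, and add up the numbers of vertices that the intervals span. The \emph{cost} of the list is the largest sum that can arise. Cost is subadditive under concatenation. Note that $\mu$ consecutive edges meet at most $\mu/(t-1)+2$ intervals.

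\begin{lemma}\label{l-cover}
Any $\mu$ edges of $G$ that are all incident to a set $U$ can be listed with cost at most
\[
2\sqrt{|U|\,n\mu/(t-1)}+O(n+k).
\]
\end{lemma}

\begin{proof}
Assume $\mu>0$. Put $j=\mu/(t-1)\le2k$ and $g=\lceil\sqrt{|U|j/n}\rceil\le\sqrt j+1$. Divide $U$ into $g$ groups of size at most $|U|/g+1$. For each edge, call one endpoint in $U$ its head and the other endpoint its tail. Sort the edges by the group of the head, and then by the tail.

There are at most $gn$ runs of edges with the same group and tail, and at most $j+1$ cuts. So tails contribute at most $gn+j+1$. The runs of the $g$ groups meet at most $j+2g$ intervals in total, counted with multiplicity. So heads contribute at most $(j+2g)(|U|/g+1)$. The sum is at most $gn+j|U|/g+O(n+k)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hubs}]
Put $\eps=k^{-1/4}+b^{-1/2+2\eta}$. Since $k$ and $b$ are large, $\eps$ is small, and $\eps t\ge2$ by~\eqref{e-dense}. Implied constants may depend on $\eta$. We must reach total replication $n\sqrt k(1+O(\eps))$. Terms of order $n+k$ are absorbed by this error.

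We will fill some of the parts exactly and put all other edges into one list. The remaining parts are then obtained by cutting this list. Their total replication is at most the cost of the list.

\textbf{Step 1: high degrees.} Let $\Delta=64m/n$. While some vertex has more than $\Delta$ remaining edges, remove these edges. Suppose that $\alpha m$ edges are removed. They are covered by at most $\alpha n/64$ vertices, so by Lemma~\ref{l-cover} they can be listed with cost
\begin{equation}\label{e-heavy}
\frac\alpha4\,n\sqrt k+O(n+k).
\end{equation}
If $\alpha\ge0.9$, list the other edges by Lemma~\ref{l-cover} with $U=V$. This finishes the proof, because $\frac14+2\sqrt{0.1}<1$. Otherwise the remaining graph has maximum degree at most $\Delta$ and has $k_1t$ edges, where $k_1=(1-\alpha)k\ge k/10$.

\textbf{Step 2: labelling with a margin.} Theorem~\ref{t-rank-upper}, applied to $\lfloor(1-\eps)k_1\rfloor$, gives a BIS $S$ on $k_0$ elements with
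\[
(1-2\eps)k_1\le k_0\le(1-\eps)k_1,\qquad\ar(S)\le\sqrt{k_1}+O(k^{1/4}),\qquad p_x=O(k^{-1/2}).
\]
Apply the random labelling to the remaining graph. Independently, declare each vertex a \emph{hub} with probability $3\eps$. Let $\xi'_x$ count the edges of block $x$ that are not incident to a hub. Then
\[
(1+\eps)t\le\E\xi_x=\frac{k_1t}{k_0}\le\frac t{1-2\eps},\qquad\E\xi'_x=(1-3\eps)^2\,\E\xi_x\le(1-\eps)t .
\]

\textbf{Step 3: concentration.} We claim that for each fixed integer $J\ge1$ and each $\xi\in\{\xi_x,\xi'_x\}$,
\begin{equation}\label{e-moment}
\E(\xi-\E\xi)^{2J}=O_J(t^{2J}b^{-J}).
\end{equation}
Write $\xi=\sum_eZ_e$ as a sum of indicators. For $e=uv$ we have $|Z_e-\E Z_e|\le\I[u,v\in V_x]+p_x^2$. Expand the left side of~\eqref{e-moment} over $2J$-tuples of edges. Split the positions of a tuple into components, linking two positions if their edges share a vertex. The expectation factors over the components, and it vanishes if some component has only one position.

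A component with $j\ge2$ positions that spans $i\le j+1$ vertices gives a factor of absolute value at most $2^jp_x^i$. Growing a spanning tree shows that its edges can be chosen in $O_j(m\Delta^{i-2})$ ways. We have $mp_x^2=O(t)$, $\Delta p_x=O(t/b)$ and $t/b>1/2$. So all choices for this component together contribute
\[
O_j\bigl(t(t/b)^{j-1}\bigr)=O_j(t^jb^{-j/2}).
\]
Multiplying over the components proves~\eqref{e-moment}.

Call block $x$ \emph{good} if $\xi'_x\le t-1$ and $\xi_x\ge t+1$, and \emph{bad} otherwise. In a bad block, $\xi_x$ or $\xi'_x$ deviates from its mean by at least $\eps t/2$. Taking $J\ge1/(4\eta)$ in~\eqref{e-moment}, we get
\[
\bP[x\text{ is bad}]=O(b^{-J}\eps^{-2J})=O(1/b).
\]

\textbf{Step 4: the partition.} If block $x$ is good, let part $x$ consist of $t_x$ of its edges, including all those not incident to a hub. The expected total replication of these parts is at most
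\begin{equation}\label{e-good}
n\ar(S)\le n\sqrt{(1-\alpha)k}+O(\eps n\sqrt k).
\end{equation}

The other edges of good blocks are all incident to hubs. Their expected number is at most $\sum_x\E(|\xi_x-t|+1)=O(\eps m)$, and the expected number of hubs is $3\eps n$. By Lemma~\ref{l-cover} and the Cauchy--Schwarz inequality, they can be listed with expected cost $O(\eps n\sqrt k)$.

Finally, list the bad blocks one after another. Block $x$ costs at most $|V_x|(\xi_x/(t-1)+2)$. By H\"older's inequality and~\eqref{e-moment}, the expected cost of all bad blocks is at most
\[
\sum_x\bP[x\text{ is bad}]^{1/2}\,\bigl\||V_x|\bigr\|_4\,\Bigl\|\frac{\xi_x}{t-1}+2\Bigr\|_4=O(kb^{1/2})=O(\eps n\sqrt k).
\]
Add these two costs to~\eqref{e-heavy} and~\eqref{e-good}. Since $\alpha/4+\sqrt{1-\alpha}\le1$, the expected total replication is at most $n\sqrt k(1+O(\eps))$.
\end{proof}

\section{Lower bounds}\label{s-lower}

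We prove Theorem~\ref{t-complete}. Let $m=\binom n2$ and $t=m/k\ge1$, and let $\xi_x$ be the size of part $x$.

A part with $\xi\ge1$ edges spans at least $g(\xi)=\frac12+\sqrt{2\xi+1/4}$ vertices. On $[1,\infty)$ we have $|g''|\le8/27$. So linear interpolation between $\lfloor t\rfloor$ and $\lceil t\rceil$ underestimates $g(t)$ by at most $1/27$. The average part therefore spans at least $\sqrt{2t}+0.46$ vertices, and
\[
\arf(f)\ge\frac kn\bigl(\sqrt{2t}+0.46\bigr)=\sqrt{k(1-1/n)}+\frac{0.46k}n\ge\sqrt k+\frac{0.46k-\sqrt k}{n}.
\]

For the second bound we turn $f$ into a system, as in~\cite{YKSM}, and add one set to make the balance exact. Put $\gamma=\sqrt{k/m}$. For each vertex $v$, take the set $F_v$ of parts that meet $v$, with weight $(1-\gamma)/n$. Also take $F_*=[k]$ with weight $\gamma$. For a pair $(u,v)$ of distinct vertices, choose the element $f(uv)$. For the pairs $(v,v)$, $(v,*)$ and $(*,v)$, choose the part of a uniformly random edge at $v$.

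Together these pairs contribute to $A_x$ the amount
\[
(1-\gamma^2)\frac{\xi_x}m\le\Bigl(1-\frac km\Bigr)\Bigl(\frac1k+\frac1m\Bigr)\le\frac1k .
\]
The distribution for the pair $(*,*)$ is unrestricted, so it can be chosen to make every $A_x$ equal to $1/k$. Hence $\ar(k)\le\arf(f)+\gamma k\le\arf(f)+2k^{3/2}/n$. \qed

\section{Rank of BIS}\label{s-rank}

\subsection{Lower bound}

Fix a BIS on $k\ge2$ elements with average rank $r$, and write $\kappa=\sqrt k$. The first lemma uses balance. It shows that no large set of elements can come close to equality in~\eqref{e-basic}.

\begin{lemma}\label{l-spread}
Let $X\subset[k]$ and $a=|X|/\kappa\ge1$. Then
\[
p(X)\ge a+\frac{(a-1)^2}{2a(\kappa-1)} .
\]
\end{lemma}

\begin{proof}
Put $j=|X|\ge2$, $\rho=p(X)$ and $\eps=\rho-a\ge0$. Let $c_x=1/(p_x+1/\kappa)$, so that $c_x\le\kappa/2$. With $I=F\cap F'\cap X$, balance gives
\[
\eps=\sum_{x\in X}c_x\Bigl(p_x^2-\frac1k\Bigr)=\E\sum_{x\in I\setminus\{\zeta\}}c_x .
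\]
Suppose that $I$ is nonempty and that $z\in I$ maximizes $c_z$. Bound $\min(c_x,c_y)$ by $c_x$ if $x\ne z$, and by $c_y$ if $x=z$. This shows that
\[
\sum_{x\in I\setminus\{\zeta\}}c_x\ge\sum_{x\in I\setminus\{z\}}c_x\ge\frac1{|I|}\sum_{x\ne y\in I}\min(c_x,c_y)\ge\frac2{\kappa|I|}\sum_{x\ne y\in I}c_xc_y .
\]
Let $h=|F\cap X|$ and $h'=|F'\cap X|$, so that $|I|\le\sqrt{hh'}$. For $x\ne y$ in $X$, define $m_{xy}=\E\bigl[\I[x,y\in F]/\sqrt h\bigr]$, where the integrand is $0$ if $h=0$. By independence of $F$ and $F'$,
\[
\eps\ge\frac2\kappa\sum_{x\ne y\in X}c_xc_ym_{xy}^2 .
\]
The function $\sqrt h(h-1)$ is convex on $[0,\infty)$, and $\sum_{x\in X}1/c_x=\rho+a$. Hence
\[
\sum_{x\ne y}m_{xy}=\E\bigl[\sqrt h(h-1)\bigr]\ge\sqrt\rho\,(\rho-1)\ge0,\qquad\sum_{x\ne y}\frac1{c_xc_y}\le\Bigl(1-\frac1j\Bigr)(\rho+a)^2 .
\]
The Cauchy--Schwarz inequality and $j=a\kappa$ now give
\[
2(j-1)\eps\ge\frac{4a\rho}{(\rho+a)^2}(\rho-1)^2=\Bigl(1-\frac{\eps^2}{(\rho+a)^2}\Bigr)(\rho-1)^2\ge(\rho-1)^2-\eps^2 .
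\]
The right side equals $(a-1)^2+2(a-1)\eps$. Thus $2(j-a)\eps\ge(a-1)^2$, which is the claim.
\end{proof}

The second lemma uses only the intersection property. For a set $F$ of the system, define
\[
e(F)=p(F)-1=\E_{F'}\bigl[|F\cap F'|-1\bigr].
\]
If $|F|\ge2$, then $e(F)>0$, because $F'=F$ with positive probability.

\begin{lemma}\label{l-fisher}
Suppose that all sets of the system have at least two elements. Then for every $x$,
\[
\E\Bigl[\I[x\in F]\,\frac{(|F|-1)^2}{e(F)}\Bigr]\le k-1 .
\]
If equality holds for all $x$, then distinct sets share exactly one element, and every two elements lie in a common set.
\end{lemma}

\begin{proof}
Let $M$ be the left side. Put $\phi(F)=\I[x\in F](|F|-1)/e(F)$ and $m_y=\E[\phi(F)\I[y\in F]]$. Then $\sum_{y\ne x}m_y=M=\E[\phi(F)^2e(F)]$. Since $|F\cap F'|-1\ge0$,
\begin{align*}
\frac{M^2}{k-1}\le\sum_{y\ne x}m_y^2&=\E\bigl[\phi(F)\phi(F')(|F\cap F'|-1)\bigr]\\
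&\le\E\Bigl[\frac{\phi(F)^2+\phi(F')^2}2(|F\cap F'|-1)\Bigr]=M .
\end{align*}
If $M=k-1$, the first inequality forces $m_y=1$ for all $y\ne x$, so $x$ and $y$ lie in a common set. The second forces $\phi(F)=\phi(F')$ whenever $|F\cap F'|\ge2$, so such sets both contain $x$ or both miss it. If this holds for all $x$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rank-lower}]
Lemma~\ref{l-spread} with $X=[k]$ gives $r-\frac12\ge\kappa-\frac1{2\kappa}$. Squaring gives $r^2-r+1>k-\frac14$. This proves the first part.

For the second part, assume that $r^2-r+1\le k$. We show that equality holds and that the sets form a projective plane. We have $\kappa<r<\kappa+\frac12$. No set is a singleton, since otherwise some $p_x$ equals $1$ and $r\ge1+(k-1)/\kappa>\kappa+\frac12$.

\textbf{Step 1: summing the local inequalities.} Write $f=|F|$, so that $\E f=r$. Multiply the inequality of Lemma~\ref{l-fisher} by $p_x-1/r$, which is positive by~\eqref{e-basic}, and sum over $x$. Since $\sum_{x\in F}(p_x-1/r)=e(F)-(f-r)/r$, we obtain
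\[
\E(f-1)^2-\frac1r\,\E\Bigl[(f-r)\frac{(f-1)^2}{e(F)}\Bigr]\le(k-1)\Bigl(r-\frac kr\Bigr).
\]
The right side equals $(r-1)^2+\frac{k-r}r(r^2-r+1-k)$. In terms of
\[
\Psi(F)=\frac{(f-1)^2}{\kappa\,e(F)}-f,
\]
the inequality becomes
\begin{equation}\label{e-key}
\Bigl(1-\frac\kappa r\Bigr)\Var f-\frac\kappa r\,\E\bigl[(f-r)\Psi(F)\bigr]\le\frac{k-r}r\,(r^2-r+1-k).
\end{equation}
In Step 2 we show that $\Psi(F)\ge\Psi(F')$ whenever $|F|<r<|F'|$. This implies $\E[(f-r)\Psi(F)]\le0$: subtract from $\Psi$ a constant that separates the two groups of values. So the left side of~\eqref{e-key} is a sum of two nonnegative terms, while the right side is nonpositive. Hence $\Var f=0$, $k=r^2-r+1$, and Lemma~\ref{l-fisher} is tight for every $x$. The sets are then the lines of a projective plane of order $r-1$.

\textbf{Step 2: small and large sets.} Fix sets with $f=|F|<r<|F'|$. Put
\[
u=\kappa-1,\qquad v=f-u<\tfrac32,\qquad\gamma=\tfrac38-\tfrac v{2u}.
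\]
Apply Lemma~\ref{l-spread} to $X=[k]\setminus F$. Here $a=\kappa-f/\kappa$, which is at least $1$ because $k\ge7$. Also $(a-1)^2/a\ge a-2+1/\kappa=(u^2-f)/\kappa$. Therefore
\[
\kappa\,p(F)=\kappa r-\kappa\,p(X)\le\kappa(r-\kappa)+f-\frac u2+\frac f{2u}.
\]
With $\delta=r-\kappa$, our assumption on $r$ gives
\[
\kappa(r-\kappa)=\tfrac12(r^2-k-\delta^2)\le\tfrac12(u+\delta-\delta^2)\le\tfrac u2+\tfrac18 .
\]
Combining the two bounds, we get $0<\kappa\,e(F)\le v-\gamma$. In particular $v>0$, and
\[
\Psi(F)\ge\frac{(u+v-1)^2}{v-\gamma}-(u+v).
\]
For the large set, put $z=|F'|-\kappa\ge v$. By~\eqref{e-basic}, $\kappa\,e(F')\ge z$, so
\[
\Psi(F')\le\frac{(u+z)^2}z-(u+z+1)=u-1+\frac{u^2}z\le u-1+\frac{u^2}v .
\]
Let $B=2u+v-1$ and $T=u^2+vB$, so that $(u+v-1)^2=T-B$. It is enough to prove $(T-B)/(v-\gamma)\ge T/v$. This is $\gamma T\ge vB$, or equivalently
\begin{equation}\label{e-poly}
u^2(3u-4v)\ge v(2u+v-1)(5u+4v).
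\end{equation}
If $u\ge6v$, the left side is at least $\frac73u^3$ and the right side is at most $\frac{221}{108}u^3$, so~\eqref{e-poly} holds. This covers $k\ge100$, where $u\ge9$.

If $k=q^2+q+1$, then $f<r\le q+1$, so $v\le q+1-\kappa<\frac12$. For $q\ge4$ we have $u>3>6v$. For $q=3$ we have $u>2.6$ and $v<0.4$. For $q=2$ we have $f=2$, $u=\sqrt7-1$ and $v=3-\sqrt7$; the left side of~\eqref{e-poly} exceeds $9.5$ and the right side is below $9.1$.
\end{proof}

\subsection{Upper bound}

We prove Theorem~\ref{t-rank-upper}. Write $N(z)=z^2+z+1$ and $Y=k^{1/4}$.

Any positive weights on the lines of a projective plane of order $q$ define an intersecting system on its points. For two distinct lines choose their common point, and for a repeated line choose a uniformly random point on it. Then
\begin{equation}\label{e-plane}
A_x=p_x^2-\frac q{q+1}\sum_{\ell\ni x}w_\ell^2,\qquad\text{where }p_x=\sum_{\ell\ni x}w_\ell .
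\end{equation}
Uniform weights give a BIS on $N(q)$ elements of rank $q+1$. The next lemma shows that other values of $A_x$ can be prescribed, provided they are well distributed over the lines.

\begin{lemma}\label{l-weights}
There is an absolute constant $0<\delta<1/2$ with the following property. Assign positive numbers $\beta_x$, with mean $\bar\beta$, to the points of a projective plane of order $q\ge2$. Suppose that $\beta_x\le2\bar\beta$ for all $x$, and that
\[
\Bigl|\sum_{x\in\ell}(\beta_x-\bar\beta)\Bigr|\le\delta\bar\beta/4\quad\text{for every line }\ell .
\]
Then there are positive weights on the lines, within a factor $3$ of each other, for which $A_x$ is proportional to $\beta_x^2$.
\end{lemma}

\begin{proof}
As~\eqref{e-plane} is homogeneous, we need not normalize the weights. For a vector $y$ indexed by points, with mean $\bar y$, let
\[
(Wy)_\ell=\frac{\bar y}{q+1}+\frac1q\sum_{x\in\ell}(y_x-\bar y).
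\]
The map $W$ is linear, and $\max_\ell|(Wy)_\ell|\le4\max_x|y_x|$. Two points lie on exactly one line, so $\sum_{\ell\ni x}(Wy)_\ell=y_x$.

Put $\omega=\bar\beta/(q+1)$, and let $K$ be the box of all $w$ with $|w_\ell-\omega|\le\delta\omega$ for all $\ell$. By assumption, $|(W\beta)_\ell-\omega|\le\delta\omega/2$. For $w\in K$ define
\[
\gamma_x(w)=1-\frac q{q+1}\cdot\frac{\sum_{\ell\ni x}w_\ell^2}{\bigl(\sum_{\ell\ni x}w_\ell\bigr)^2},\qquad\gamma=1-\frac q{(q+1)^2}\ge\frac34 .
\]
The $q+1$ weights at $x$ have variance at most $\delta^2\omega^2$ and mean at least $\omega/2$. Hence $\gamma_x(w)=\gamma-O(\delta^2/q)$, and
\[
y_x(w):=\beta_x\sqrt{\gamma/\gamma_x(w)}=\beta_x+O(\delta^2\omega).
\]
For small enough $\delta$, the continuous map $w\mapsto Wy(w)$ therefore sends $K$ into itself. By Brouwer's theorem it has a fixed point. There $p_x=y_x(w)$, and so $A_x=\gamma_x(w)p_x^2=\gamma\beta_x^2$.
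\end{proof}

\begin{lemma}\label{l-primes}
For large $k$ there are primes $q,a,a'$, all equal to $(1+o(1))Y$, such that $a<a'\le a+Y^{1/3}$ and $N(q)N(a)\le k<N(q)N(a')$.
\end{lemma}

\begin{proof}
Heath-Brown~\cite{HB} proved that the squares of the gaps following the primes up to $Y$ have sum $O_\eps(Y^{23/18+\eps})$ for every $\eps>0$; see~\cite{Stadlmann} for later improvements. So those of these gaps that are longer than $Y^{1/3}$ have total length $O(Y^{0.96})$.

Fix $0<\nu<1$. For $z\in[Y,(1+\nu)Y]$, define $y(z)>0$ by $N(z)N(y(z))=k$. For large $k$ we have $Y/3\le y(z)\le Y$ and $y'(z)\le-1/7$. Thus $y(z)$ lies in a long gap for only $O(Y^{0.96})$ integers $z$. The interval $[Y,(1+\nu)Y]$ contains $(\nu+o(1))Y/\log Y$ primes. So for one such prime $q$, the consecutive primes $a\le y(q)<a'$ differ by at most $Y^{1/3}$. Now let $\nu$ tend to $0$ slowly.
\end{proof}

\textbf{The construction.} Take $q,a,a'$ from Lemma~\ref{l-primes}. Let $j$ be the largest integer for which
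\[
k_0:=N(q)N(a)+j\bigl(N(a')-N(a)\bigr)\le k .
\]
Then $0\le j<N(q)$ and $k-k_0<N(a')-N(a)=O(k^{1/3})$.

Choose a uniformly random set $T$ of $j$ points in a plane of order $q$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} and a union bound, some choice satisfies
\[
\bigl||T\cap\ell|-(q+1)j/N(q)\bigr|\le2\sqrt{q\log q}\quad\text{for every line }\ell .
\]
Put $a_x=a'$ for $x\in T$ and $a_x=a$ otherwise, and let $\beta_x=\sqrt{N(a_x)}$. Then $\sum_x\beta_x^2=k_0$ and $\beta_x=(1+o(1))Y$. The two values of $\beta_x$ differ by at most $Y^{1/3}$, so
\begin{equation}\label{e-disc}
\Bigl|\sum_{x\in\ell}(\beta_x-\bar\beta)\Bigr|\le2Y^{1/3}\sqrt{q\log q}=o(Y).
\end{equation}
Lemma~\ref{l-weights} now gives an \emph{outer} system with $A_x=N(a_x)/k_0$ and $p_x=O(1/q)$.

Replace every point $x$ by its own \emph{inner} plane of order $a_x$, with uniform weights. The ground set is the disjoint union of the inner planes, which has $k_0$ elements. To draw a set, draw an outer line $\ell$ and take the union of independent random lines of the inner planes at the points of $\ell$. For two such sets, first choose a common outer point $x$ by the outer rule. Then choose a common element of the two lines in the plane at $x$ by the inner rule.

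An element of the plane at $x$ is chosen with probability $A_x/N(a_x)=1/k_0$, so this is a BIS. The element lies in a random set with probability $O(1/q)\cdot O(1/a)=O(k^{-1/2})$.

It remains to bound the rank. We have $a_x+1\le\beta_x+\frac12$ and $\bar\beta\le\sqrt{k_0/N(q)}\le\sqrt k/(q+\frac12)$. By~\eqref{e-disc}, every set has size
\[
\sum_{x\in\ell}(a_x+1)\le(q+1)\bar\beta+\frac{q+1}2+o(Y)\le\sqrt k+\frac{\sqrt k}{2q+1}+\frac{q+1}2+o(Y).
\]
This is $\sqrt k+(1+o(1))Y$, which proves Theorem~\ref{t-rank-upper}. \qed

To pass from $k_0$ to $k$ we use the following result.

\begin{lemma}[{\cite[Subsection~6.2]{YKSM}}]\label{l-extension}
For all integers $k,d\ge1$ we have $\mr(k+d)\le\max(\mr(k)+1,d)$.
\end{lemma}

\section{Proofs of main theorems}\label{s-main}

\begin{itemize}
\item \textbf{Theorem~\ref{t-main-rank}.} The upper bound follows from Theorem~\ref{t-rank-upper} and, if $k_0<k$, Lemma~\ref{l-extension} with $d=k-k_0=O(k^{1/3})$. The lower bounds and the necessity of a plane are Theorem~\ref{t-rank-lower}, the case $k=1$ being trivial. Conversely, a plane of order $q$ with uniform weights is a BIS of rank $q+1$.

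\item \textbf{Theorem~\ref{t-main-ar}.} By Theorem~\ref{t-main-rank}, $\ar(k)\le\sqrt k+Ck^{1/4}$ for an absolute constant $C$. So Theorem~\ref{t-packets} applies to an optimal BIS and gives the upper bound. For the lower bound use Theorem~\ref{t-complete}. If $k\le n^{8/9}$, its second inequality suffices, because $k^{3/2}/n\le k^{3/5}n^{-1/5}$. Otherwise $k^{1/4}\le k^{3/5}n^{-1/5}$, and its first inequality gives $R(n,k)\ge\sqrt k-1\ge\ar(k)-O(k^{1/4})$.

\item \textbf{Theorem~\ref{t-main}.} The upper bound is Theorem~\ref{t-hubs}. The lower bound follows from Theorem~\ref{t-complete}, since $0.46k-\sqrt k\ge k/3$ for $k\ge64$. Together they give $R(n,k)=\sqrt k(1+o(1))$ when $k\to\infty$ and $k=o(n^2)$. If $k\ge cn^2$ along a subsequence, then eventually $R(n,k)\ge(1+\sqrt c/3)\sqrt k$ on it. If $k\ge2$ is constant along a subsequence, then $R(n,k)\to\ar(k)>\sqrt k$ on it, by Theorems~\ref{t-main-ar} and~\ref{t-main-rank}.

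\item \textbf{Corollary~\ref{c-tradeoff}.} For the upper bound, use only $\lceil k/\lambda\rceil$ parts and apply Theorem~\ref{t-hubs}. For the lower bound, take $K_n$ and put $T=\lceil\lambda m/k\rceil=(1+o(1))\lambda m/k$. A part with $\xi\le T$ edges spans at least $\sqrt{2\xi}\ge\xi\sqrt{2/T}$ vertices. Hence $\arf(f)\ge\frac mn\sqrt{2/T}=\sqrt{k/\lambda}\,(1-o(1))$.
\end{itemize}

\section{Conclusion}\label{s-final}

\subsection{Practical insights}

In the worst case, insisting on exact balance costs nothing to first order, as long as $k\to\infty$ and $k=o(n^2)$. Given the system, both of our algorithms run in time polynomial in $k$ and the sizes of the graph and the system. They always return an equitable partition, and they meet the stated bounds in expectation. Unlike BISP, they are not stateless streaming algorithms, because the second phase looks at the blocks. We have also not addressed the efficient computation of the system in Theorem~\ref{t-rank-upper}.

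\subsection{Theoretical insights}

The leading term of $R(n,k)$ is now known for all $k=o(n^2)$. The following finer questions remain open.
\begin{itemize}
\item Is $R(n,k)\le\sqrt k+O(1+k/n)$? The term $k/n$ is necessary by Theorem~\ref{t-main}. Our error terms are larger, and we do not claim that they are optimal.
\item Is $\mr(k)\le\sqrt k+O(1)$? We do not settle this question of~\cite{YKSM}. A construction with two levels of planes, of orders $q$ and $a$, loses about $(q+a)/2\ge\sqrt{qa}\approx k^{1/4}$, so a different idea is needed. By Lemma~\ref{l-extension}, a negative answer would imply that the orders of projective planes have unbounded gaps.
\item Does $\ar(k)^2-\ar(k)+1\ge k$ hold for the remaining values $k<100$? Theorem~\ref{t-rank-lower} proves it up to an additive $1/4$.
\end{itemize}

\end{document}
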